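\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Concentration sets for the nonlinear Helmholtz equation]{Standing waves for the nonlinear Helmholtz equation concentrating at arbitrary points in the high frequency limit}
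\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dual bound states of
$$
-\Delta u-k^2u=Q(x)|u|^{p-2}u\quad\text{in }\R^N,\quad N=2,3,
$$
for large $k$. We prove that the limit problem has a nondegenerate radial solution for all but finitely many $p$ between the Stein--Tomas and Sobolev exponents, together with a uniqueness theorem in an explicit range. The peaks of concentrating solutions need not lie at critical points of $Q$: their positions are the equilibria of a bar framework, subject in $\R^3$ to a sharp bound on the stresses. Unless $Q$ is monotone along a rigid motion, in which case there is no dual bound state, every finite subset of $\{Q>0\}$ lies in a concentration set and the number of solutions grows faster than any power of $k$.
\end{abstract}

\maketitle

\section{Introduction and main results}
Concentration phenomena are well understood for the nonlinear Schr\"odinger equation
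\begin{equation}\label{nls}
-\eps^2\Delta u+V(x)u=Q(x)|u|^{p-2}u\quad\text{in }\R^N
\end{equation}
with $\inf V>0$. Floer and Weinstein \cite{FW} constructed solutions with a peak at a nondegenerate critical point of $V$, and Rabinowitz \cite{R} obtained ground states under a global condition. Wang \cite{W} and Wang and Zeng \cite{WZ} found the necessary condition for concentration of positive solutions. For constant $V$ it says that the concentration point is a critical point of $Q$. Much of the finer theory rests on the uniqueness and nondegeneracy of the ground state of the limit problem \cite{K}.

This paper is concerned with the nonlinear Helmholtz equation
\begin{equation}\label{nlh}
-\Delta u-k^2u=Q(x)|u|^{p-2}u\quad\text{in }\R^N,\qquad 2_*:=\tfrac{2(N+1)}{N-1}<p<2^*,
\end{equation}
where $2^*$ is the Sobolev exponent. It corresponds to $V\equiv-1$ and $\eps=k^{-1}$. Let $\mR$ be the real part of the resolvent of $-\Delta-1$ and let $Q_\eps=Q(\eps\,\cdot)$. Following \cite{EW,E1}, we call $u\not\equiv0$ a \emph{dual bound state} of \eqref{nlh} if the rescaled function $k^{-2/(p-2)}u(\cdot/k)$ belongs to $L^p(\R^N)$ and solves
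\begin{equation}\label{int}
u=\mR\bigl(Q_\eps|u|^{p-2}u\bigr).
\end{equation}
Such solutions were found by dual variational methods for decaying, periodic and some asymptotically periodic $Q$ in \cite{EW,E2,E3}. Under the condition
\begin{equation}\label{global}
\limsup_{|x|\to\infty}Q(x)<\sup_{\R^N}Q,
\end{equation}
Ev\'equoz \cite{E1} proved that dual ground states exist for large $k$ and concentrate at global maximum points of $Q$. He also bounded the number of solutions from below by the category of the set of these points. His results have been carried over to fractional and fourth order equations and to systems \cite{SZ,CYZZ,QYZ}, always with concentration at global maxima. The obstacle to going further is the limit problem
\begin{equation}\label{lim}
U=\mR\bigl(|U|^{p-2}U\bigr),\qquad U\in L^p(\R^N).
\end{equation}
The lack of a uniqueness result is noted in \cite{E1}, and Shen and Zhang \cite{SZ} point out that, without nondegeneracy, reduction methods are not available.

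We remove this obstacle in the physical dimensions, and we find a picture quite different from that for \eqref{nls}. \emph{From now on $N\in\{2,3\}$}, so that $6<p<\infty$ or $4<p<6$. A solution $U$ of \eqref{lim} is \emph{nondegenerate} if all solutions $\psi\in L^p(\R^N)$ of $\psi=\mR((p-1)|U|^{p-2}\psi)$ lie in the span of $\partial_1U,\dots,\partial_NU$. The radial solutions of $-\Delta u-u=|u|^{p-2}u$ form a one-parameter family \cite{MMP}. Such a solution solves \eqref{lim} exactly when its asymptotic phase shift is one of $\frac\pi2,\frac{3\pi}2,\dots$ (see Section 2.2). Our first result deals with the first of these values. Put $p_2=14$ and $p_3=5$.

\begin{theorem}\label{thm1}
\begin{itemize}
\item[(i)] For $p_N\le p<2^*$, problem \eqref{lim} has exactly one radial solution $U$ with $U(0)>0$ and phase shift $\frac\pi2$. It is nondegenerate, and every radial dual ground state of \eqref{lim} equals $\pm U$.
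\item[(ii)] There is a finite set $\cP_N\subset(2_*,p_N)$ such that \eqref{lim} has a nontrivial nondegenerate radial solution $U$ for every $p\in(2_*,2^*)\setminus\cP_N$.
\end{itemize}
\end{theorem}

On the first nodal domain, the proof uses a quantitative form of the nondegeneracy of positive solutions in a ball, known from \cite{KL,S}. The new difficulty is the oscillating tail, which rules out sign arguments. Asymptotic phases have been used for radial Helmholtz systems in \cite{MS}.

In the rest of this introduction, $p\notin\cP_N$, the solution $U$ is fixed, and
\begin{itemize}
\item[(Q)] $Q\in C^2(\R^N)$ is bounded and nonnegative, and $\Omega:=\{Q>0\}\ne\varnothing$.
\end{itemize}
A \emph{configuration} is a tuple $X=(x_1,\dots,x_m)$ of distinct points of $\Omega$. We write
$$
a_j=Q(x_j)^{-\frac1{p-2}},\qquad d_{ij}=|x_j-x_i|,\qquad e_{ij}=\frac{x_j-x_i}{d_{ij}}.
$$
Dual bound states $u_k$ \emph{concentrate at} $X$ if there are points $x_{j,k}\to x_j$ such that
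$$
\Bigl\|k^{-\frac2{p-2}}u_k(\cdot/k)-\sum_{j=1}^m a_jU(\cdot-kx_{j,k})\Bigr\|_p\to0\quad\text{as }k\to\infty .
$$
The energy of a peak at $x\in\Omega$ is
$$
E(x)=\Bigl(\frac12-\frac1p\Bigr)\|U\|_p^p\,Q(x)^{-\frac2{p-2}},
$$
and we set $\cE(X)=\sum_jE(x_j)$. Each peak is subject to the force $-\nabla E(x_j)$. In addition, two peaks interact through their tails with a force of size $k^{(3-N)/2}w_{ij}$ times an oscillating factor, where
$$
w_{ij}=\frac{b^2a_ia_j}{2(2\pi d_{ij})^{(N-1)/2}},\qquad b=\int_{\R^N}|U|^{p-2}U\cos(x\cdot e)\,dx\neq0\quad(|e|=1).
$$
A change of $d_{ij}$ by less than one wavelength gives this factor any value in $[-1,1]$. The peaks therefore behave as if they were joined by rigid bars. These are unbreakable in $\R^2$ and have strength $w_{ij}$ in $\R^3$.

To make this precise, let $\fk$ be the space of Killing fields $K(x)=Bx+c$, $B^T=-B$, and let $\fs=\{K\in\fk: K\cdot\nabla Q\equiv0\}$. We write $KX=(K(x_j))_j$, $KE=K\cdot\nabla E$ and $K\cE(X)=\sum_jKE(x_j)$. We use the following terminology.
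\begin{itemize}
\item $X$ is an \emph{equilibrium} if $K\cE(X)=0$ for all $K\in\fk$, that is, if the total force and torque vanish. Equivalently, $X$ is a critical point of $\cE$ on the orbit of $X$ under rigid motions.
\item An equilibrium is \emph{nondegenerate} if the Hessian of $\cE$ on this orbit has kernel $\fs X$.
\item $X$ is \emph{rigid} if its points are affinely independent or affinely span $\R^N$.
\item A \emph{stress} of $X$ is a family $t_{ij}=t_{ji}$ with $\nabla E(x_j)=\sum_{i\ne j}t_{ij}e_{ij}$ for all $j$.
\end{itemize}

\begin{theorem}\label{thm2}
Let $p\in(2_*,2^*)\setminus\cP_N$, assume {\rm(Q)}, and let $X$ be a configuration of $m$ points.
\begin{itemize}
\item[(i)] If dual bound states concentrate at $X$ along a sequence $k\to\infty$, then $X$ is an equilibrium. If $N=3$, it has a stress with $|t_{ij}|\le w_{ij}$.
\item[(ii)] Let $X$ be a rigid nondegenerate equilibrium. If $N=3$, assume that it has a stress with $|t_{ij}|<w_{ij}$. Then for every large $k$ there is a set of at least $k^{Nm-D}/\log k$ dual bound states of \eqref{nlh}, where $D=\dim\fk X\le\frac{N(N+1)}2$, and any choice of one element from each set concentrates at $X$.
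\end{itemize}
\end{theorem}

For $m=1$ this is the Helmholtz version of the theorems of Floer--Weinstein and Wang. For $m\ge2$ the points need not be critical. For instance, let $Q$ be radial and let $r=|x|>0$ satisfy $E'(r)E''(r)\neq0$. In $\R^2$, the pair $(x,-x)$ is always a concentration set. In $\R^3$ it is one if $r|Q'(r)|/Q(r)<pb^2/(8\pi\|U\|_p^p)$, and it is not one if the opposite strict inequality holds.

Binding through oscillating tails is familiar in physics \cite{GO,BFG}. Balanced networks of bumps were used for \eqref{nls} with constant coefficients by Ao, Musso, Pacard and Wei \cite{AMPW}. In our setting all pairs interact at the same order, and the $m(m-1)/2$ interactions can be tuned independently because the phases $kd_{ij}$ equidistribute.

Our last result replaces \eqref{global} by a condition which is necessary and sufficient:
\begin{itemize}
\item[(M)] if $K\in\fk$ and $K\cdot\nabla Q\ge0$ on $\R^N$, then $K\cdot\nabla Q\equiv0$.
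\end{itemize}

\begin{theorem}\label{thm3}
Let $p\in(2_*,2^*)\setminus\cP_N$ and assume {\rm(Q)}.
\begin{itemize}
\item[(i)] If {\rm(M)} fails, then \eqref{nlh} has no dual bound state for any $k>0$.
\item[(ii)] If {\rm(M)} holds, then for every finite set $S\subset\Omega$ and every $L>0$ there is a configuration $X$ containing $S$ with the following property. For all large $k$, problem \eqref{nlh} has at least $k^L$ dual bound states, and these concentrate at $X$ as $k\to\infty$.
\end{itemize}
\end{theorem}

Condition (M) holds under \eqref{global}, for periodic $Q$, and whenever $Q$ has a limit at infinity (Remark~\ref{rem}). Thus, for $N=2,3$, $p\notin\cP_N$ and $Q\in C^2$, the bound of \cite{E1}, which does not depend on $k$, is replaced by superpolynomial growth. Part (i) is an obstruction of classical Pohozaev type, cf.\ \cite{EL}. The main point in (ii) is that (M) forces the existence of nondegenerate equilibria.

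We do not decide whether $\cP_N$ is empty or whether dual ground states are radial, and we do not treat $N\ge4$.

\bigskip

Theorem~\ref{thm1} is proved in Section 2. In Section 3 we reduce \eqref{int} to a balance of forces and prove Theorem~\ref{thm2}. Section 4 contains the construction of equilibria and the proof of Theorem~\ref{thm3}.

\section{The limit problem}
\subsection{Notation and preliminaries}
We put $n=\frac{N-1}2$, $q=p-1$, $f(u)=|u|^{q-1}u$ and $\jb x=1+|x|$. The operator $\mR$ is convolution with $\Psi=-\frac14Y_0(|x|)$ if $N=2$, and with $\Psi=\frac{\cos|x|}{4\pi|x|}$ if $N=3$. With $\varphi=(1-n)\frac\pi2$,
\begin{equation}\label{Psi}
\nabla\Psi(z)=-\frac1{2(2\pi|z|)^{n}}\Bigl(\sin(|z|+\varphi)\frac z{|z|}+O(|z|^{-1})\Bigr)\quad\text{as }|z|\to\infty .
\end{equation}
Since $|\Psi|+|\nabla\Psi|\le C(|x|^{1-N}+|x|^{-n})$, we have
\begin{equation}\label{conv}
(|\Psi|+|\nabla\Psi|)*\jb{\cdot}^{-\sigma}\le C\jb x^{-n}\quad\text{for }\sigma>N .
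\end{equation}
For $\sigma>\frac{N+1}2$, the left-hand side is still bounded and tends to $0$ at infinity.

As $p>2_*$, we may fix $\alpha$ with $N\le\frac{N+3}2<\alpha<nq$. Let $\cX\subset C^1(\R^N)$ and $\cY\subset C(\R^N)$ be the Banach spaces with norms
$$
\|u\|_\cX=\sup\jb x^n(|u|+|\nabla u|),\qquad \|g\|_\cY=\sup\jb x^\alpha|g|.
$$
Then $\mR:\cY\to\cX$ is bounded. We also use two known facts. First, $\mR:L^{p'}\to L^p$ is bounded (\cite{KRS} and \cite[Theorem 2.1]{E2}). Second, for bounded $Q$, every $L^p$-solution of \eqref{int} is a bounded strong solution and is $O(|x|^{-n})$ (\cite[Theorem 1.3 and Section 4]{EW} and \cite[Theorem 1.1]{E2}). Under (Q) it therefore belongs to $\cX$.

\begin{lemma}\label{lem:killing}
For $g\in\cY$ and $K\in\fk$ we have $\int g\,K\cdot\nabla\mR g\,dx=0$.
\end{lemma}
\begin{proof}
The integral $\iint g(x)g(y)K(x)\cdot\nabla\Psi(x-y)\,dx\,dy$ converges absolutely, by \eqref{conv} and since $\alpha+n-1>N$. It vanishes after symmetrization, because $(K(x)-K(y))\cdot(x-y)=0$.
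\end{proof}

\subsection{Radial solutions and phase shifts}
Let $W\ge0$ be continuous and integrable on $[0,\infty)$, let $\ell\ge0$ be an integer, and put $c_\ell=(\ell+n)(\ell+n-1)$. Consider the solution of
$$
z''+(1+W-c_\ell r^{-2})z=0,\qquad z\sim r^{\ell+n}\ \text{ as }r\to0.
$$
Write $z=A\sin\phi$ and $z'=A\cos\phi$, with $A>0$ and $\phi(0+)=0$. Then $\phi'=1+(W-c_\ell r^{-2})\sin^2\phi$, and $A$ has a positive limit at infinity. The \emph{phase shift}
$$
\delta_\ell[W]=\lim_{r\to\infty}(\phi-r)+(\ell+n-1)\tfrac\pi2
$$
vanishes for $W=0$ and is strictly increasing in $W$ by Sturm's comparison theorem.

On spherical harmonics of degree $\ell$, the radial kernel of $\mR$ is a multiple of
$$
(rs)^{\frac12-n}J_\nu(\min\{r,s\})\,Y_\nu(\max\{r,s\}),\qquad \nu=\ell+n-\tfrac12 .
$$
Suppose that $W=O(r^{-2})$, and let $\psi$ be the product of $r^{-n}z$ with a spherical harmonic of degree $\ell$. Then $\psi-\mR(W\psi)$ is a regular solution of the free equation. It vanishes exactly when $z=c\sqrt r\,Y_\nu+o(1)$ for some $c$. Hence
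\begin{equation}\label{crit}
\psi=\mR(W\psi)\iff\cos\delta_\ell[W]=0 .
\end{equation}

In the rest of this section we allow $q_1<q<2^*-1$, where $n(q_1-1)=\frac32$. Note that $q_1<q_*:=2_*-1$ and $n(q_*-1)=2$. For $a>0$, let $u$ be the radial solution of $-\Delta u-u=f(u)$ with $u(0)=a$. Put $V=|u|^{q-1}$, $y=r^nu$ and $\gamma=-c_0$, so that $\gamma=\frac14$ for $N=2$ and $\gamma=0$ for $N=3$. Then
\begin{equation}\label{yeq}
y''+(1+V+\gamma r^{-2})y=0,
\end{equation}
and differentiation shows that
\begin{equation}\label{energy}
y'^2+(1+\gamma r^{-2})y^2+\tfrac2{q+1}Vy^2\quad\text{is nonincreasing.}
\end{equation}
In particular $V=O(r^{-n(q-1)})$, locally uniformly in $(a,q)$. We set
$$
\theta=\delta_0[V]>0,\qquad \delta_\ell=\delta_\ell[qV],
$$
and denote the corresponding angles by $\phi$ and $\phi_\ell$. Let $p>2_*$. By \eqref{crit}, $u$ solves \eqref{lim} if and only if $\cos\theta=0$. In that case it is nondegenerate if $\cos\delta_\ell\ne0$ for all $\ell\ne1$, because the regular solution for $\ell=1$ is a multiple of $r^nu'$. Since $c_\ell-c_{\ell-1}=2\ell+N-3$, comparison with the free equation of degree $\ell-1$ gives, for $\ell\ge2$,
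\begin{equation}\label{hardy}
qr^2V\le2\ell+N-3\ \text{ on }(0,\infty)\quad\Longrightarrow\quad0<\delta_\ell<\tfrac\pi2 .
\end{equation}

Let $r_1$ be the first zero of $u$, and put $B=-y'(r_1)$. By Sturm's theorem, $r_1<2.405$ if $N=2$ and $r_1<\pi$ if $N=3$. Since $\phi(r_1)=\pi$,
\begin{equation}\label{T}
\theta-\frac\pi2=\frac{n\pi}2+T-r_1,\qquad T:=\int_{r_1}^\infty(V+\gamma r^{-2})\sin^2\phi\,dr>0 .
\end{equation}

\begin{lemma}\label{lem:analytic}
The functions $\theta$ and $\delta_\ell$ are real analytic in $(a,q)$, and $\partial_a\theta$ has the sign of $\sin(\delta_0-\theta)$. Locally uniformly in $q$, we have $\theta<\frac\pi2$ for small $a$ and $\theta>\frac\pi2$ for large $a$.
\end{lemma}
\begin{proof}
For small $r>0$ we have $u>0$, and all solutions depend analytically on $(a,q)$. From there on we use $\phi$ as the independent variable, which is possible as $\phi'\ge1$. With $y=A\sin\phi$ we have $V=(Ar^{-n})^{q-1}|\sin\phi|^{q-1}$. The unknowns $r-\phi$, $\log A$ and $\phi_\ell-\phi$ therefore solve a system whose right-hand side is continuous in $\phi$. In a fixed complex neighborhood of a given real solution, it is holomorphic in the unknowns and in $q$, and it is $O(\phi^{-3/2})$. So the unknowns converge as $\phi\to\infty$, uniformly for nearby complex $(a,q)$, and their limits are analytic. With $z=\partial_ay=A_0\sin\phi_0$ we find
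$$
\partial_a\theta=\lim_{r\to\infty}\frac{y'z-yz'}{A^2}=\lim_{r\to\infty}\frac{A_0}A\sin(\phi_0-\phi).
$$

As $a\to0$, \eqref{energy} gives $\int_0^\infty V\,dr\to0$, and hence $\theta\to0$. As $a\to\infty$, the function $a^{-1}u(a^{(1-q)/2}\,\cdot)$ tends to a radial solution of $-\Delta v=f(v)$, which changes sign because $q$ is subcritical. Hence $r_1\to0$, and \eqref{T} applies.
\end{proof}

\subsection{Uniqueness and nondegeneracy}
On $(0,r_1)$ we put $\mu=-ru'/u$ and $\zeta=r^2V$, and we let $\beta=\frac2{q-1}$.

\begin{lemma}\label{lem:core}
The function $\mu$ increases from $0$ to $\infty$, and $(q-1)\zeta\le N$ on $(0,r_1)$. Define $\rho$ by $\mu(\rho)=\beta$. If $N=3$ and $q>3$, then $y\le\beta^{-1/2}y(\rho)$ on $(0,r_1)$.
\end{lemma}
\begin{proof}
With a dot denoting $r\frac d{dr}$, we have $\mu>0$ and
$$
\dot\mu=\mu^2-(N-2)\mu+r^2+\zeta,\qquad\dot\zeta=(2-(q-1)\mu)\zeta .
$$
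For $N=2$ it is clear that $\dot\mu>0$. For $N=3$, put $F=r^2+\zeta-3\mu(1-\mu)$. Since $q\le5$, we get $\dot F\ge(2\mu-1)F$. So $ru^2F$ is nondecreasing, and $F\ge0$. This means $\dot\mu\ge2\mu(1-\mu)$. Together with the equation for $\mu$, it gives $\dot\mu>0$. As $\dot y=(1-\mu)y$, it also gives $\log(\max y/y(\rho))\le\int_\beta^1\frac{d\mu}{2\mu}$, which is the last assertion.

Now put $M=(q-1)\mu$ and $G=(q-1)\zeta-N(M-\frac14M^2)$. From $\frac1{q-1}\ge\frac{N-2}4$ we obtain
$$
\dot M\ge(q-1)\zeta-(N-2)(M-\tfrac14M^2).
$$
On $(0,\rho)$ we have $M<2$, and therefore $\dot G\le-\frac{N-2}2(2-M)G$. Since $G(0+)=0$, it follows that $G\le0$ there, so that $(q-1)\zeta\le N$. On $(\rho,r_1)$ the function $\zeta$ decreases.
\end{proof}

\begin{lemma}\label{lem:angle}
Let $q>q_*$, so that $\kappa:=n-\beta>0$. Then $\chi:=2\pi-\phi_0(r_1)$ lies in $(0,\pi)$. If $S:=\rho+\frac12\sin2(r_1-\rho)$ is positive, then $\chi\ge\arctan(S/\kappa)$.
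\end{lemma}
\begin{proof}
Let $w=\partial_au$, $z=r^nw$ and $v=ru'+\beta u=(\beta-\mu)u$. The operator $\Delta+1+qV$ maps $w$ to $0$ and $v$ to $-2u$. Hence
\begin{equation}\label{wr}
r^{N-1}(v'w-vw')=-2\int_0^ryz\,ds .
\end{equation}
By Sturm's theorem $\phi_0(r_1)>\pi$, so the first zero $r_0$ of $w$ is smaller than $r_1$. Evaluating \eqref{wr} at $r_0$ gives $v(r_0)<0$, that is, $r_0>\rho$.

Suppose that $\phi_0(r_1)\le2\pi$. Then $z<0$ on $(r_0,r_1)$, and $\omega:=-z(r_1)\ge0$. At $r_1$, \eqref{wr} reads
\begin{equation}\label{wr1}
B\bigl[(1-\kappa)\omega+r_1z'(r_1)\bigr]=-2\int_0^{r_1}yz\,dr\le2\int_{r_0}^{r_1}y|z|\,dr .
\end{equation}
Let $\xi$ solve the linear equation \eqref{yeq} with $\xi(r_1)=1$ and $\xi'(r_1)=0$. The function $H=\omega\xi+B^{-1}z'(r_1)y+z$ has zero Cauchy data at $r_1$, and $(y^2(H/y)')'=(q-1)Vy|z|\ge0$ on $(r_0,r_1)$. Thus $H\ge0$ there, that is,
$$
|z|\le\omega\xi+B^{-1}z'(r_1)y .
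$$
For $0<s<r_1$, comparison with $y''+y=0$ gives $y(r_1-s)\le B\sin s$. It also gives $\xi(r_1-s)\le\max\{\cos s,0\}$, because $\xi$ has at most one zero in $(0,r_1)$. Hence $2\int_{r_0}^{r_1}y\xi\,dr\le B$, and \eqref{wr1} yields
\begin{equation}\label{zr1}
\tilde S\,z'(r_1)\le\kappa\omega,\qquad\tilde S:=r_1-\frac2{B^2}\int_{r_0}^{r_1}y^2\,dr .
\end{equation}
Pohozaev's identity
$$
r_1B^2=2\int_0^{r_1}y^2\,dr+\Bigl(\frac{2N}p-N+2\Bigr)\int_0^{r_1}Vy^2\,dr
$$
shows that $\tilde S>0$. So $\phi_0(r_1)=2\pi$ is impossible, since it would mean $\omega=0<z'(r_1)$.

Now $\phi_0(r_1)$ is continuous in $a$ and tends to $\pi$ as $a\to0$. Therefore $\phi_0(r_1)<2\pi$ for all $a$, and \eqref{zr1} always holds. Finally, $\cot\chi=z'(r_1)/\omega$ and $\tilde S\ge r_1-2\int_0^{r_1-\rho}\sin^2s\,ds=S$.
\end{proof}

\begin{lemma}\label{lem:range}
Let $p\ge p_N$ and $\theta=\frac\pi2$. Then $qr^2V\le N+1$ on $(0,\infty)$, and $\frac\pi2<\delta_0<\frac{3\pi}2$.
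\end{lemma}
\begin{proof}
By \eqref{T}, $r_1=\frac{n\pi}2+T$. Put
$$
R=r_1+1,\qquad\Gamma=B^{q-1}R^{2-n(q-1)},\qquad I=\int_{r_1}^\infty V\,dr .
$$
By \eqref{energy}, $|y(r_1+s)|\le B\min\{s,1\}$ for $s\ge0$. For $0\le s\le1$, the inequality of arithmetic and geometric means gives $r_1+s\ge Rs^{1/R}$. Since $n/R<0.39$, it follows that
\begin{equation}\label{tail}
r^2V\le\Gamma\ \text{ for }r\ge r_1,\qquad I\le\frac\Gamma R\Bigl[\frac1{R(1+0.61(q-1))}+\frac1{n(q-1)-1}\Bigr].
\end{equation}
On $(r_1,\infty)$ we have $(\phi_0-\phi)'\le qV+\gamma r^{-2}$, and $(\phi_0-\phi)(r_1)=\pi-\chi$. Also $\delta_0>\theta$, and $q\zeta\le\frac{Nq}{q-1}\le N+1$ on $(0,r_1)$ by Lemma~\ref{lem:core}. By Lemma~\ref{lem:angle}, it thus suffices to show that
\begin{equation}\label{goal}
q\Gamma\le N+1\qquad\text{and}\qquad qI+\gamma/r_1<\arctan(S/\kappa).
\end{equation}

\emph{The case $N=3$, $4\le q<5$.} Here $R>2.57$, and \eqref{tail} gives $T\le I\le0.64\,\Gamma/R$. On $(0,r_1)$ we have $V\le r^{-2}$ and $y(r_1-s)\le Bs$. Variation of constants gives
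$$
\frac{y(r_1-1)}B\ge\sin1-\int_0^1\frac{s(1-s)}{(\frac\pi2-s)^2}\,ds=\sin1+2-(\pi-1)\log\frac\pi{\pi-2}>\frac23 .
$$
We apply Lemma~\ref{lem:core} in two ways: at the point $r_1-1$, and through $y\le\beta^{-1/2}y(\rho)$. Since $t^t\le4^{t-1}$ for $t=\frac{q-1}2\in[1,2]$, we obtain
$$
y(r_1-1)^{q-1}\le\frac3{q-1}\min\{r_1-1,2\rho\}^{q-3}.
$$
Therefore
$$
\Gamma\le\frac{27}{4(q-1)}\sigma^{q-3},\qquad\sigma:=\frac3{2R}\min\{r_1-1,2\rho\}<1 .
$$
In particular $T\le2.16\,(R-2)/R^2$, where $R=1+\frac\pi2+T$. The right-hand side increases in $R$ up to its maximum $0.27$ at $R=4$. This gives first $R<2.841$, and then $T<0.226$ and $R<2.8$. Hence $\sigma\le\frac37$, and
$$
q\Gamma\le\tfrac{27}7<4,\qquad qI\le\tfrac94\sigma^{q-3}\le\tfrac{27}{28},\qquad T\le\tfrac9{16}\sigma .
$$
We have $\tan t\le\frac32t$ on $[0,\frac{27}{28}]$. Moreover $\kappa=\frac{q-3}{q-1}$ satisfies $\kappa(\frac37)^{q-4}\le\frac13$. Thus $\kappa\tan(qI)\le\frac98\sigma$. On the other hand, $S=\rho+\frac12\sin2(\rho-T)$ is nondecreasing in $\rho$, and $\rho\ge R\sigma/3\ge0.85\,\sigma$. So
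$$
S\ge0.85\,\sigma+\tfrac12\sin(0.575\,\sigma)\ge1.13\,\sigma>\tfrac98\sigma,
$$
and \eqref{goal} follows.

\emph{The case $N=2$, $q\ge13$.} Here $\frac\pi4<r_1<2.405$, and $\zeta\le\frac16$ on $(0,r_1)$. In the variable $t=\log(r_1/r)$ we have $u_{tt}=-(r^2+\zeta)u$ and $u\le B\sqrt{r_1}\,t$. Therefore
$$
\frac{u(r_1e^{-3/2})}{B\sqrt{r_1}}\ge\frac32-\int_0^{3/2}\Bigl(\frac32-t\Bigr)t\Bigl(r_1^2e^{-2t}+\frac16\Bigr)dt\ge1.4-0.157\,r_1^2 .
$$
Put $P(r)=r(r+1)(1.4-0.157r^2)^2$. Lemma~\ref{lem:core} at the point $r_1e^{-3/2}$ gives
$$
(q-1)\Gamma\le2e^3R^2r_1^{-2}P(r_1)^{-\frac{q-1}2}.
$$
The function $P(r)^6r^2(r+1)^{-2}$ is log-concave on $[\frac\pi4,2.405]$ and exceeds $30>e^3$ at both endpoints. Hence $P(r_1)>1$ and $(q-1)\Gamma\le2$. It follows that $q\Gamma\le\frac{13}6<3$, and \eqref{tail} gives $qI\le0.325$ and $I\le0.025$. From $r_1\le\frac\pi4+I+\frac1{4r_1}$ we get $r_1<1.05$. Since $\kappa<\frac12$ and $S\ge\frac12\sin2r_1>0.43$, we conclude that
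$$
\arctan(S/\kappa)>\arctan0.86>0.7>0.325+\tfrac1\pi\ge qI+\gamma/r_1.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
(i) By Lemma~\ref{lem:analytic}, the equation $\theta=\frac\pi2$ has a solution $a$. By Lemmas~\ref{lem:analytic} and~\ref{lem:range}, $\partial_a\theta>0$ at every solution, so there is only one. Nondegeneracy follows from Lemma~\ref{lem:range} and \eqref{hardy}.

A dual ground state $u$ is characterized by the fact that $v=f(u)$ maximizes the quotient $\int v\mR v\,dx/\|v\|_{p'}^2$, see \cite[Section 2]{E1}. The maximum is then $\|u\|_p^{2-p}$. Suppose that $u$ is radial with $\theta\ge\frac{3\pi}2$. Then $\delta_0[sV]=\frac\pi2$ for some $s\in(0,1)$, and \eqref{crit} gives $\psi\neq0$ with $\psi=s\mR(V\psi)$. By H\"older's inequality, the quotient of $V\psi$ is at least $s^{-1}\|u\|_p^{2-p}$, a contradiction. Hence $\theta=\frac\pi2$ and $u=\pm U$.

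(ii) We use analytic continuation of curves, as in \cite{BT}. Let $\mathcal Z=\{\theta=\frac\pi2\}$ in the strip $a>0$, $q_1<q<2^*-1$. By Puiseux's theorem, $\mathcal Z$ consists locally of isolated points and finitely many analytically parametrized arcs. These arcs glue to a one-dimensional analytic manifold which maps properly into $\mathcal Z$.

Over $q\ge p_N-1$, the set $\mathcal Z$ is a single regular graph. The component of the manifold containing this graph is therefore a line, and one of its ends is the graph. The other end leaves every compact subset of the strip and cannot return to $q\ge p_N-1$. By Lemma~\ref{lem:analytic}, $q\to q_1$ along it. So the line contains a compact subarc on which $q$ ranges over $[q_*,p_N-1]$.

On this subarc $qr^2V$ is uniformly bounded, so \eqref{hardy} applies for all but finitely many $\ell$. Each of the remaining functions $\cos\delta_\ell$ with $\ell\ne1$ is analytic along the line and does not vanish on the graph. It therefore has finitely many zeros on the subarc. We let $\cP_N$ consist of the corresponding exponents $p>2_*$.
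\end{proof}

\section{Existence and concentration of multi-peak bound states}
In this and the next section we assume (Q), we fix a nondegenerate radial solution $U$, and we work with the rescaled equation \eqref{int}. By \eqref{conv} and the asymptotics of $\Psi$, we have $U=b\Psi+o(|x|^{-n})$. Since the amplitude $A$ has a positive limit, $b\ne0$.

\subsection{Reduction to a balance of forces}
Fix a configuration $X^0$ and $\tau>0$ such that the closed balls $\bar B_{2\tau}(x_j^0)$ are disjoint and contained in $\Omega$. Let $\chi_1,\dots,\chi_m$ be a continuous partition of unity on $\R^N$ with $\chi_j=1$ on $B_{2\tau}(x_j^0)$, and let $\cU=\prod_j\bar B_\tau(x_j^0)$. Choose a vector field $Z=\eta\nabla U$, with $\eta\in C_c^\infty$ radial, such that $\int Z_i\partial_lU\,dx=\delta_{il}$. For $X\in\cU$ and $u_1,\dots,u_m\in\cX$ we put
$$
u=\sum_iu_i(\cdot-kx_i),\qquad\tilde u_j=u(\cdot+kx_j),\qquad h_j=(\chi_jQ)(x_j+\eps\,\cdot)f(\tilde u_j).
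$$
We consider the system
\begin{equation}\label{sys}
u_j=\mR(h_j+\lambda_j\cdot Z),\qquad\lambda_j\in\R^N,\quad j=1,\dots,m .
\end{equation}
If all $\lambda_j$ vanish, then $u$ solves \eqref{int}. On the support of $h_j$ we have
\begin{equation}\label{far}
|x+k(x_j-x_i)|\ge c(k+|x|)\quad\text{for }i\ne j .
\end{equation}

\begin{lemma}\label{lem:red}
For large $k$ and all $X\in\cU$, system \eqref{sys} has a solution which depends continuously on $X$ and satisfies
\begin{equation}\label{close}
\|u_j-a_jU\|_\cX+|\lambda_j|\to0\quad\text{as }k\to\infty,
\end{equation}
uniformly in $X$.
\end{lemma}
\begin{proof}
By \eqref{far} and since $\alpha<nq$, the map $(u_i)_i\mapsto h_j-Q(x_j)f(u_j)\in\cY$ and its derivative tend to $0$ as $k\to\infty$, uniformly on bounded sets and in $X$. We add the conditions $\int u_jZ\,dx=0$ to \eqref{sys}. In the limit the system decouples and has the solution $u_j=a_jU$, $\lambda_j=0$. The linearization there is
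$$
(\psi,\lambda)\mapsto\Bigl(\psi-\mR(f'(U)\psi+\lambda\cdot Z),\ \int\psi Z\,dx\Bigr)\quad\text{on }\cX\times\R^N .
$$
It is a compact perturbation of the identity, since multiplication by $f'(U)$ is compact from $\cX$ to $\cY$.

Let $(\psi,\lambda)$ lie in its kernel. We multiply the first component by $f'(U)\partial_lU$, integrate, and use $\mR(f'(U)\partial_lU)=\partial_lU$. This gives $\lambda=0$. Nondegeneracy and the second component then give $\psi=0$. So the linearization is invertible, and the contraction principle with parameters applies.
\end{proof}

For a solution of \eqref{sys} we define $\Lambda=(\Lambda_j)_j\in\R^{Nm}$ by
$$
\Lambda_j=-\int(\lambda_j\cdot Z)\nabla\tilde u_j\,dx .
$$
Under \eqref{close} we have $\Lambda_j=-(a_j\mathrm{Id}+o(1))\lambda_j$. So, for large $k$, $\Lambda=0$ if and only if all $\lambda_j$ vanish.

\begin{lemma}\label{lem:force}
For solutions of \eqref{sys} satisfying \eqref{close}, the following hold uniformly in $X\in\cU$:
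\begin{align}
&\Lambda_j=\eps\nabla E(x_j)+\eps^n\sum_{i\ne j}w_{ij}\sin(kd_{ij}+\varphi)e_{ij}+o(\eps^n),\label{F1}\\
&KX\cdot\Lambda=\eps K\cE(X)+o(\eps)\quad\text{for }K\in\fk,\label{F2}\\
&|KX\cdot\Lambda|\le C\eps|\Lambda|\quad\text{for }K\in\fs .\label{F3}
\end{align}
\end{lemma}
\begin{proof}
Put $g_j=h_j+\lambda_j\cdot Z$, so that $g_j-a_jf(U)\to0$ in $\cY$. By Lemma~\ref{lem:killing}, $\int g_j\nabla u_j\,dx=0$. Hence $\int g_j\nabla\tilde u_j\,dx=\sum_{i\ne j}F_{ij}$, where
$$
F_{ij}=\iint g_j(x)\nabla\Psi\bigl(x-y+k(x_j-x_i)\bigr)g_i(y)\,dx\,dy=-F_{ji}.
$$
By \eqref{far}, $|\tilde u_j|+|\nabla\tilde u_j|\le C\jb x^{-n}$ on the support of $h_j$. Take $\eta_0\in C_c^\infty(B_\tau)$ with $\eta_0=1$ near $0$, and insert $\eta_0(\eps x)$ into the integral $\int h_j\nabla\tilde u_j\,dx$. The error is $O(k^{N-np})=o(\eps)$, since $np>N+1$. Integration by parts and dominated convergence give
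$$
\int h_j\nabla\tilde u_j\,dx=-\frac\eps p\,a_j^p\|U\|_p^p\nabla Q(x_j)+o(\eps)=\eps\nabla E(x_j)+o(\eps).
$$
We thus have
\begin{equation}\label{F0}
\Lambda_j=\eps\nabla E(x_j)-\sum_{i\ne j}F_{ij}+o(\eps).
\end{equation}

Let $N<\alpha'<\alpha$. By \eqref{conv}, the region where $|x|>L$ or $|y|>L$ contributes at most $CL^{\alpha'-\alpha}\eps^n$ to $F_{ij}$. On the region $|x|,|y|\le L$ we use \eqref{Psi}, the expansion
$$
|x-y+k(x_j-x_i)|=kd_{ij}+e_{ij}\cdot(x-y)+o(1),
$$
and the fact that $f(U)$ is radial. Letting $k\to\infty$ and then $L\to\infty$, we find
$$
F_{ij}=-\eps^nw_{ij}\sin(kd_{ij}+\varphi)e_{ij}+o(\eps^n).
$$
This proves \eqref{F1}.

For $K(x)=Bx+c$, the identity $Bz\cdot\nabla\Psi(z)=0$ gives
$$
(K(x_j)-K(x_i))\cdot F_{ij}=-\eps\iint g_j(x)\,B(x-y)\cdot\nabla\Psi\bigl(x-y+k(x_j-x_i)\bigr)g_i(y)\,dx\,dy .
$$
The last integral tends to $0$, by the remark after \eqref{conv} with $\sigma=\alpha-1$. Now \eqref{F2} follows from \eqref{F0} and $F_{ij}=-F_{ji}$.

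Finally, let $K\in\fs$. We apply Lemma~\ref{lem:killing} to the field $K(\eps\,\cdot)$ and to $g=Q_\eps f(u)+\sum_j\lambda_j\cdot Z(\cdot-kx_j)$. The term $Q_\eps f(u)$ contributes $0$, by integration by parts. Hence
$$
\sum_j\int(\lambda_j\cdot Z)\,K(x_j+\eps x)\cdot\nabla\tilde u_j\,dx=0,
$$
which gives \eqref{F3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
\begin{proof}[Proof of Part (i)]
Take $X^0=X$, and let $u$ denote the rescaled solution. Since $p$ is subcritical, elliptic estimates show that $u(\cdot+kx_{j,k})\to a_jU$ locally uniformly. We claim that
\begin{equation}\label{point}
|u|\le C\varrho,\qquad\varrho:=\sum_j\jb{x-kx_{j,k}}^{-n},
\end{equation}
with $C$ independent of $k$.

Let $G=\bigcup_jB_L(kx_{j,k})$. For $k\ge k(L)$ we have $|u|\le C\varrho$ on $G$, with $C$ independent of $L$. By \eqref{conv}, the function $v_0=\mR(1_GQ_\eps f(u))$ satisfies $|v_0|\le C_0\varrho$, with $C_0$ independent of $L$. Again by \eqref{conv}, $|\mR|(1_{G^c}\varrho^q)\le CL^{\alpha-nq}\varrho$, where $|\mR|$ denotes convolution with $|\Psi|$. So for large $L$ the map
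$$
v\mapsto v_0+\mR\bigl(1_{G^c}Q_\eps f(v)\bigr)
$$
is a contraction of the set $\{|v|\le2C_0\varrho\text{ on }G^c\}$ in the norm $\sup|v|/\varrho$. Its fixed point and $u|_{G^c}$ are both fixed points of this map, and both have small norm in $L^p(G^c)$ if $L$ and $k$ are large. They coincide, because $\mR:L^{p'}\to L^p$ is bounded. This proves \eqref{point}.

Now define $h_j$ from $u$ and the configuration $(x_{j,k})_j$, and set $u_j=\mR h_j$. By \eqref{far} and \eqref{point}, $|h_j|\le C\jb x^{-nq}$. Hence $h_j\to a_jf(U)$ in $\cY$. So \eqref{sys} and \eqref{close} hold with $\lambda_j=0$. By \eqref{F2}, $X$ is an equilibrium. If $N=3$, then $n=1$, and along a subsequence \eqref{F1} gives the stress $t_{ij}=-w_{ij}\lim\sin(k|x_{j,k}-x_{i,k}|)$.
\end{proof}

For the existence part we need to prescribe all the phases at once.

\begin{lemma}\label{lem:weyl}
Let $\cV$ be a bounded open set of configurations, let $\vartheta_{ij}\in\R$ for $i<j$, and let $0<\eta<\pi$. Consider the set of $X'\in\cV$ such that
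\begin{equation}\label{phase}
\operatorname{dist}\bigl(kd_{ij}(X')+\varphi-\vartheta_{ij},\,2\pi\mathbb Z\bigr)<\eta\quad\text{for all }i<j .
\end{equation}
As $k\to\infty$, its measure tends to $|\cV|(\eta/\pi)^{m(m-1)/2}$.
\end{lemma}
\begin{proof}
Let $c_{ij}$ be integers, not all zero. The function $\Theta=\sum_{i<j}c_{ij}d_{ij}$ is analytic on the connected set of $m$-tuples of distinct points of $\R^N$. It is not constant, since it is not differentiable across $x_i=x_j$ when $c_{ij}\ne0$. So $\nabla\Theta\ne0$ almost everywhere, and $\Theta$ pushes Lebesgue measure on $\cV$ forward to an absolutely continuous measure. By the Riemann--Lebesgue lemma, $\int_\cV e^{ik\Theta}\to0$. Weyl's criterion gives the claim.
\end{proof}

\begin{proof}[Proof of Part (ii)]
Take $X^0=X$, and regard $\Lambda$ as a continuous function on $\cU$ by means of Lemma~\ref{lem:red}.

\emph{Coordinates.} Choose $K_1,\dots,K_d\in\fk$ such that $K_1X,\dots,K_dX$ is a basis of a complement of $\fs X$ in $\fk X$. By nondegeneracy, the matrix $H=(K_aK_{a'}\cE(X))_{a,a'}$ is invertible. For $s\in\R^d$, let $e^s$ be the time-one map of $\sum s_aK_a$.

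Let $\cN=(\fk X)^\perp\subset\R^{Nm}$, with orthogonal projection $P$. For $\nu\in\cN$ put $\ell_{ij}=e_{ij}\cdot(\nu_j-\nu_i)$. The complete framework on a rigid configuration is infinitesimally rigid (see \cite{AR}). This means that $\sum\ell_{ij}^2\ge c|\nu|^2$ on $\cN$.

If $N=2$, let $\vartheta_{ij}=0$. If $N=3$, define $\vartheta_{ij}\in(-\frac\pi2,\frac\pi2)$ by $w_{ij}\sin\vartheta_{ij}=-t_{ij}$. We fix $\sigma>0$ so small that
\begin{equation}\label{out}
\sum_{i<j}w_{ij}\bigl[\sin(\vartheta_{ij}+\ell_{ij})-\sin\vartheta_{ij}\bigr]\ell_{ij}>0\quad\text{for }\nu\in\cN,\ |\nu|=\sigma .
\end{equation}

\emph{Solving the reduced equations.} Let $X'$ lie in a neighborhood $\cV$ of $X$ and satisfy \eqref{phase}. For $|s|\le\delta$ and $\nu\in\cN$ with $|\nu|\le\sigma$, we put $Y=e^s(X'+\eps\nu)$ and
$$
\mathcal F_1(s,\nu)=kH^{-1}\bigl(K_aY\cdot\Lambda(Y)\bigr)_a,\qquad\mathcal F_2(s,\nu)=k^nP\Lambda(Y).
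$$
Rigid motions preserve distances. Hence $kd_{ij}(Y)-kd_{ij}(X')-\ell_{ij}$ is uniformly small when $\cV$ is small and $k$ is large. By \eqref{F1}, $\mathcal F_2\cdot\nu$ is then uniformly close to the sum in \eqref{out}, provided that $\delta$ and $\eta$ are also small. Here we have used that $\sum_j\nabla E(x_j)\cdot\nu_j=\sum_{i<j}t_{ij}\ell_{ij}$ if $N=3$, and that $\eps=o(\eps^n)$ if $N=2$. Thus $\mathcal F_2\cdot\nu>0$ for $|\nu|=\sigma$.

Next, $H^{-1}(K_a\cE(e^sX))_a=s+o(|s|)$. Fix a small $\delta$. After shrinking $\cV$, \eqref{F2} gives $\mathcal F_1\cdot s>0$ for $|s|=\delta$ and large $k$.

The linear homotopy from $(\mathcal F_1,\mathcal F_2)$ to the identity therefore has no zero on the boundary of the product of the two balls. By Brouwer's degree, $(\mathcal F_1,\mathcal F_2)$ has a zero. At this zero, $\Lambda$ is orthogonal to $\cN$ and to $K_1Y,\dots,K_dY$, and it satisfies \eqref{F3}. Since
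$$
\R^{Nm}=\cN\oplus\operatorname{span}(K_aX)\oplus\fs X
$$
and $Y$ is close to $X$, we get $|\Lambda|\le\frac12|\Lambda|$. So $\Lambda=0$, and we have found a dual bound state with peaks at $Y$.

\emph{Counting.} By Lemma~\ref{lem:weyl}, the admissible $X'$ fill a set of measure at least $c>0$ for large $k$. By \eqref{close}, a solution determines its configuration $Y$ up to $O(\eps)$. So all $X'$ which lead to the same solution lie within $O(\eps)$ of one orbit of the group of rigid motions. Near $X$ these orbits have dimension $D$, and such a set has measure $O(\eps^{Nm-D})$. We therefore obtain at least $c'k^{Nm-D}$ solutions, where $c'>0$ depends on $\delta$ and $\cV$. It remains to let $\delta\to0$ and $\cV$ shrink to $X$ so slowly, as $k\to\infty$, that $c'\ge1/\log k$.
\end{proof}

\section{Multiplicity of dual bound states}
Let $\fg$ be a linear complement of $\fs$ in $\fk$, with basis $K_1,\dots,K_d$. For $x\in\Omega$ put
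$$
\omega(x)=(K_aE(x))_a\in\R^d,\qquad h(x)=(K_aK_{a'}E(x))_{a,a'}.
$$
The gradient of $Q$ vanishes outside $\Omega$. So (M) says that $KE$ takes both signs for every $K\in\fg\setminus\{0\}$. This has two consequences:
\begin{itemize}
\item[(M1)] every vector of $\R^d$ is a nonnegative combination of vectors $\omega(x)$, where $x$ may be restricted to any dense subset of $\Omega$;
\item[(M2)] the set $\{K\in\fg: KE\le E\text{ on }\Omega\}$ is bounded.
\end{itemize}
We first find a nondegenerate equilibrium with real weights.

\begin{lemma}\label{lem:weights}
Assume {\rm(M)} and $d\ge1$, and let $S\subset\Omega$ be finite. Then there are points $x_1,\dots,x_l\in\Omega\setminus S$ and $\mu\in\R^l$ such that $\sum\mu_j\omega(x_j)=0$ and $\sum\mu_jh(x_j)$ is invertible.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the finite-dimensional space of continuous functions on $\Omega$ spanned by $KE$ and $KK'E$ with $K,K'\in\fk$. Choose $x_1,\dots,x_l\in\Omega\setminus S$ such that no nonzero element of $\mathcal W$ vanishes at all of them. The points $e^sx_j$ have the same properties for small $s\in\R^d$. The map
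$$
\iota(s)=\bigl(E(e^sx_j)\bigr)_j\in\R^l
$$
is a $C^2$ immersion near $0$. If some function $\mu\cdot\iota$ has a nondegenerate critical point $s$ near $0$, then the lemma holds with the points $e^sx_j$. We assume that this never happens and derive a contradiction.

\emph{Step 1: the image of $\iota$ contains a segment.} This is the classical biduality argument, cf.\ \cite[Chapter 1]{GKZ}. The set $\mathcal B=\{(s,\mu):\mu\cdot d\iota(s)=0\}$ is a $C^1$ manifold of dimension $l$. The kernel of the differential of the projection $(s,\mu)\mapsto\mu$ on $\mathcal B$ is the kernel of the Hessian of $\mu\cdot\iota$. Its minimal dimension $r$ is at least $1$.

Near a point where this minimum is attained, the projection has constant rank. Its image is then a manifold $\mathcal M$ of dimension $l-r$, and its fibers have dimension $r$. On $\mathcal B$ we have $d(\mu\cdot\iota(s))=\iota(s)\cdot d\mu$. So $\mu\cdot\iota(s)$ descends to a $C^1$ function on $\mathcal M$. The differential of this function at $\mu$ is the restriction of $\iota(s)$ to $T_\mu\mathcal M$, for every $s$ in the fiber over $\mu$. Thus $\iota$ immerses the fiber into a translate of the $r$-dimensional space $(T_\mu\mathcal M)^\perp$. The image is open in this translate and contains a segment.

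\emph{Step 2: the segment extends.} By Step 1, there is a $C^2$ curve $g(t)$ of rigid motions near the identity such that each $E(g(t)x_j)$ is affine in $t$. Its velocity field $K(t)\in\fk$, defined by $\dot g(t)=K(t)\circ g(t)$, satisfies $K(0)\notin\fs$. Differentiating twice, we see that $(\dot K+K^2)E\in\mathcal W$ vanishes at the points $g(t)x_j$. Hence
\begin{equation}\label{ric}
\dot K(t)E+K(t)^2E=0\quad\text{on }\Omega .
\end{equation}
Equation \eqref{ric} says that $t\mapsto E(g(t)x)$ is affine as long as $g(t)x\in\Omega$. Since $E\to\infty$ at $\partial\Omega$, no trajectory enters or leaves $\Omega$.

We may assume that $g(0)=\mathrm{id}$. We may also replace $g(t)$ by $\tilde g(t)g(t)$, where $\tilde g$ is the flow of a time-dependent field in $\fs$. This does not change $E(g(t)x)$, so \eqref{ric} is preserved. Choosing this field to cancel the $\fs$-component of the velocity, which amounts to solving an ordinary differential equation, we arrange that $K(t)\in\fg$ and $K(0)\ne0$.

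Now apply a linear projection of $\mathcal W$ onto $\fg E\cong\fg$ to \eqref{ric}. We find that $K$ solves an autonomous equation on $\fg$ with a quadratic right-hand side. So $K$ is analytic and extends to a maximal solution on an interval $[0,t_+)$. By analyticity, \eqref{ric} holds on all of this interval. We extend $g$ accordingly.

\emph{Step 3: conclusion.} For $y\in\Omega$ and $0<t<t_+$, the function $t'\mapsto E(g(t')g(t)^{-1}y)$ is affine and positive. Its value at $t'=0$ is $E(y)-tK(t)E(y)$. Hence $tK(t)E\le E$ on $\Omega$. By (M2), $K$ cannot blow up, so $t_+=\infty$. But then $E+tK(0)E=E\circ g(t)>0$ for all $t>0$. This gives $K(0)E\ge0$, which contradicts (M).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(i) Let $K\cdot\nabla Q\ge0$ and $K\cdot\nabla Q\not\equiv0$, and let $u\in L^p$ solve \eqref{int}. Then $u\in\cX$. By Lemma~\ref{lem:killing}, integration by parts with a cutoff function, and monotone convergence,
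$$
0=\int Q_\eps f(u)\,K(\eps x)\cdot\nabla u\,dx=-\frac\eps p\int(K\cdot\nabla Q)(\eps x)\,|u|^p\,dx .
$$
So $u$ vanishes on an open set, and $u\equiv0$ by unique continuation.

(ii) If $d=0$, then $Q$ is constant. Every rigid configuration is then a nondegenerate equilibrium with zero stress, and Theorem~\ref{thm2} applies. So let $d\ge1$, and take $x_j$ and $\mu$ from Lemma~\ref{lem:weights}.

\emph{Positive weights.} We add further points of $\Omega\setminus S$, with weight $\mu_j=0$. By (M1), we can do this so that the points affinely span $\R^N$ and $\sum\mu_j^+\omega(x_j)=0$ for some $\mu^+$ with all entries positive. The determinant of $\sum(\mu_j+t\mu_j^+)h(x_j)$ is a polynomial in $t$ which does not vanish at $t=0$. Taking $t$ large and normalizing, we obtain a probability measure $\bar\mu$ with finite support in $\Omega\setminus S$. Its support affinely spans $\R^N$, we have $\int\omega\,d\bar\mu=0$, and $\int h\,d\bar\mu$ is invertible.

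\emph{Equilibria containing $S$.} For large $m$, choose $m-\#S$ distinct points $y_i$, within distance $o(1)$ of the support of $\bar\mu$, whose empirical measure tends to $\bar\mu$ as $m\to\infty$. The maps
$$
s\mapsto\frac1m\Bigl(\sum_i\omega(e^sy_i)+\sum_{x\in S}\omega(x)\Bigr)
$$
converge in $C^1$ near $0$ to $s\mapsto\int\omega(e^sx)\,d\bar\mu$. The limit has a nondegenerate zero at $0$, so these maps have zeros $s_m\to0$.

Let $X=(x_1,\dots,x_m)$ now consist of the points $e^{s_m}y_i$ and the points of $S$. For large $m$ this is a rigid configuration and an equilibrium. It is nondegenerate, because $\frac1m\sum h(x_j)\to\int h\,d\bar\mu$.

\emph{The stress bound.} Put the origin at the barycenter of $X$, and set
$$
F_j=\nabla E(x_j),\qquad\Sigma=\frac1m\sum_jx_jx_j^T,\qquad\Pi=\frac1m\sum_jx_jF_j^T .
$$
Since $X$ is an equilibrium, $\sum F_j=0$ and $\Pi$ is symmetric. The matrix $\Sigma$ tends to the covariance matrix of $\bar\mu$, which is positive definite. The numbers
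$$
\sigma_{ij}=\frac1m\Bigl(x_i\cdot\Sigma^{-1}\Pi\Sigma^{-1}x_j-F_j\cdot\Sigma^{-1}x_i-F_i\cdot\Sigma^{-1}x_j\Bigr)
$$
are symmetric in $i,j$ and satisfy $\sum_i\sigma_{ij}=0$ and $\sum_i\sigma_{ij}x_i=-F_j$. Hence $t_{ij}=\sigma_{ij}d_{ij}$ is a stress of $X$, and $t_{ij}=O(1/m)$. The points stay in a compact subset of $\Omega$, so the $w_{ij}$ are bounded below independently of $m$. Thus $|t_{ij}|<w_{ij}$ for large $m$.

We fix such an $m$ with $Nm-\frac{N(N+1)}2>L$ and apply Theorem~\ref{thm2}(ii).
\end{proof}

\begin{remark}\label{rem}
Let $K(x)=Bx+c$ satisfy $K\cdot\nabla Q\ge0$. Either all orbits of $K$ are periodic, and then $K\in\fs$, or all of them tend to infinity in both directions. In the second case, $Q$ is constant on each orbit if it has a limit at infinity. Under \eqref{global} the second case is impossible, since $Q$ would equal its maximum along an unbounded half-orbit. If $Q$ is periodic, translation by lattice vectors shows that $Bx\cdot\nabla Q\equiv0$, and then $c\cdot\nabla Q\ge0$ has mean zero. So (M) holds in all three situations.
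\end{remark}

\begin{thebibliography}{99}
\bibitem{AMPW} W.~Ao, M.~Musso, F.~Pacard and J.~Wei, Solutions without any symmetry for semilinear elliptic problems, \emph{J. Funct. Anal.} 270 (2016), 884--956.
\bibitem{AR} L.~Asimow and B.~Roth, The rigidity of graphs II, \emph{J. Math. Anal. Appl.} 68 (1979), 171--190.
\bibitem{BT} B.~Buffoni and J.~Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.
\bibitem{BFG} M.~M.~Burns, J.-M.~Fournier and J.~A.~Golovchenko, Optical binding, \emph{Phys. Rev. Lett.} 63 (1989), 1233--1236.
\bibitem{CYZZ} S.~Chen, F.~Yuan, F.~Zhao and J.~Zhou, Multiple standing waves of Helmholtz equation with mixed dispersion concentrating in the high frequency limit, arXiv:2601.14657.
\bibitem{EL} M.~J.~Esteban and P.-L.~Lions, Existence and non-existence results for semilinear elliptic problems in unbounded domains, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 93 (1982), 1--14.
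\bibitem{E1} G.~Ev\'equoz, Multiple standing waves for the nonlinear Helmholtz equation concentrating in the high frequency limit, arXiv:1608.04534.
\bibitem{E2} G.~Ev\'equoz, Existence and asymptotic behavior of standing waves of the nonlinear Helmholtz equation in the plane, \emph{Analysis} 37 (2017), 55--68; arXiv:1606.00788.
\bibitem{E3} G.~Ev\'equoz, On the periodic and asymptotically periodic nonlinear Helmholtz equation, \emph{Nonlinear Anal.} 152 (2017), 88--101.
\bibitem{EW} G.~Ev\'equoz and T.~Weth, Dual variational methods and nonvanishing for the nonlinear Helmholtz equation, \emph{Adv. Math.} 280 (2015), 690--728.
\bibitem{FW} A.~Floer and A.~Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, \emph{J. Funct. Anal.} 69 (1986), 397--408.
\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
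\bibitem{GO} K.~A.~Gorshkov and L.~A.~Ostrovsky, Interactions of solitons in nonintegrable systems: direct perturbation method and applications, \emph{Physica D} 3 (1981), 428--438.
\bibitem{KRS} C.~E.~Kenig, A.~Ruiz and C.~D.~Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, \emph{Duke Math. J.} 55 (1987), 329--347.
\bibitem{K} M.~K.~Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.
\bibitem{KL} M.~K.~Kwong and Y.~Li, Uniqueness of radial solutions of semilinear elliptic equations, \emph{Trans. Amer. Math. Soc.} 333 (1992), 339--363.
\bibitem{MMP} R.~Mandel, E.~Montefusco and B.~Pellacci, Oscillating solutions for nonlinear Helmholtz equations, arXiv:1702.03727.
\bibitem{MS} R.~Mandel and D.~Scheider, Bifurcations of nontrivial solutions of a cubic Helmholtz system, arXiv:1811.00789.
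\bibitem{QYZ} R.~Qiu, F.~Yuan and F.~Zhao, Multiplicity and concentration of dual solutions for a Helmholtz system, arXiv:2601.16754.
\bibitem{R} P.~H.~Rabinowitz, On a class of nonlinear Schr\"odinger equations, \emph{Z. Angew. Math. Phys.} 43 (1992), 270--291.
\bibitem{SZ} Z.~Shen and S.~Zhang, On concentration of real solutions for fractional Helmholtz equation, arXiv:2312.15009.
\bibitem{S} P.~N.~Srikanth, Uniqueness of solutions of nonlinear Dirichlet problems, \emph{Differential Integral Equations} 6 (1993), 663--670.
\bibitem{W} X.~Wang, On concentration of positive bound states of nonlinear Schr\"odinger equations, \emph{Comm. Math. Phys.} 153 (1993), 229--244.
\bibitem{WZ} X.~Wang and B.~Zeng, On concentration of positive bound states of nonlinear Schr\"odinger equations with competing potential functions, \emph{SIAM J. Math. Anal.} 28 (1997), 633--655.
\end{thebibliography}

\end{document}
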